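\documentclass[12pt]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{setspace}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{enumitem}
\setlist[enumerate,1]{label=(\arabic*)}
\usepackage{indentfirst}
\usepackage{sectsty}
\sectionfont{\centering}
\subsectionfont{\centering}
\usepackage[round]{natbib}
\usepackage{hyperref}

\newcommand{\E}{\mathbb{E}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{observation}{Observation}
\newtheorem*{myerson}{Myerson's Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\title{Fair Commodity Taxation from a Single Deviation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the two main theorems of Gao and Luo (2026) on taxing a screening monopolist. The first says that an inequality-averse regulator can do no better than a per-unit tax with a lump-sum rebate. The second locates the frontier tax rates between the rate that maximizes consumer surplus and the Laffer peak. The proof uses one deviation by the firm: selling the same mix of quantities to slightly fewer consumers. This scales the tax bill proportionally under every schedule. It follows that every consumer weakly prefers a suitable lottery over excise taxes to the given policy, and both theorems follow from this inequality. We never solve the firm's problem under a nonlinear tax. We also show that the second theorem holds for all log-concave densities, whether or not they are nondecreasing.
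\end{abstract}

\newpage
\onehalfspacing

\section{Introduction}

A government that cannot tax income can still redistribute by taxing a good and handing back the proceeds. It then has to choose the shape of the tax. It could exempt small purchases, charge rising rates on large ones, or levy the same amount on every unit. If the seller has market power, these schedules look hard to compare, because the seller redesigns its menu in response to each.

\citet{gaoluo} show that the flat levy is enough, and they identify the rates worth using. Their argument begins by working out which allocations a nonlinear tax can induce and what each costs the regulator. In this paper, we show that this step can be skipped. Both of their theorems follow from the fact that the seller does not want to shrink its market.

\paragraph{The Model.} We keep their model. A regulator commits to a tax that depends on the quantity purchased and must balance its budget. A monopolist then screens consumers whose values are private. Policies are ranked by the distribution of consumer surplus, using either nonincreasing welfare weights or second order stochastic dominance.

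\paragraph{Our Results.} Take any tax schedule and any optimal response by the firm. The firm could instead \emph{thin} the market, selling the same mix of quantities to $a<1$ times as many consumers. Whatever the schedule, this multiplies the tax bill by exactly $a$. Since thinning is unprofitable, the tax bill cannot exceed the rate at which sales revenue falls as the market is thinned. That rate is an average of the revenues raised by excise taxes. As a result, every feasible rent lies pointwise below an average of excise-tax rents (Proposition \ref{p:bound}).

The sufficiency of excise taxes (Theorem \ref{t:one}) is then immediate. The characterization of the frontier rates (Theorem \ref{t:two}) takes the same bound and the signs of two derivatives. These are Theorems 1 and 2 of \citeauthor{gaoluo}, proved under their hypotheses. A further short computation removes their assumption that the density is nondecreasing (Proposition \ref{p:logconcave}).

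\paragraph{Discussion.} The original proof of the first theorem implements every monotone allocation, by solving a differential equation and then passing to a limit with the theorems of Helly and Berge. It next applies a second envelope argument to the firm's type-by-type problem, and concludes with the theorems of Choquet and Bauer. Here, one inequality for the firm replaces the implementation result and the second envelope argument, and what remains of the extreme point step is that an average is at most a maximum. For the second theorem, we do without the convex conjugate characterization of stochastic dominance, the cumulative rent functions, and the concavity of virtual values. The only result we import is the usual description of a consumer's incentive constraints.

Section 2 sets out the model. Section 3 contains the bound and the two theorems. Section 4 treats log-concave densities, Section 5 gives an example, and Section 6 concludes. Theorem \ref{t:one} is proved in full in the text, and the remaining proofs are in the appendix.

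\subsection{Related Literature}

The closest work is \citet{gaoluo}, to whom the model and both theorems are due. Our proof of Theorem \ref{t:two} also keeps two of their ideas. One is to study the monotone ratio $W/(1-F)$ defined below. The other is to support a frontier threshold by an objective that combines the bottom of the rent distribution with its mean. Their paper belongs to the literature on redistributive market design \citep{dka}, in which \citet{makimattila} studies a regulator who can require a screening monopolist to offer particular options.

Second, our tools are classical. The incentive lemma is from \citet{myerson}. Reading a monotone allocation as a random posted price is a standard route to the optimality of posted prices \citep{rz,borgers}. Working with quantiles, and reading virtual values as marginal revenues, is due to \citet{br}.

Finally, a regulator who taxes a monopolist resembles the upstream firm in a chain of monopolies \citep{spengler}. \citet{bai} show that a principal who contracts with a mechanism designer earns a virtual value times a probability of trade, which is the form our tax revenue takes, and they give conditions under which linear contracts are optimal. \citet{liu} use Myerson's theory at both levels of such a chain to show that a seller facing a monopolist intermediary gains nothing by randomizing. Like \citeauthor{gaoluo}, these papers solve the downstream problem first. We have not seen the thinning argument used in its place.

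\section{Model}

A monopolist produces at zero cost. A consumer of type $\theta\in[0,1]$ values a quantity $Q\in[0,1]$ at $\theta Q$. Types are private and have distribution $F$, with a positive, twice-differentiable density $f$. Write
\[
D=1-F,\qquad H=\frac{D}{f},\qquad \psi(\theta)=\theta-H(\theta)
\]
for demand, the inverse hazard rate, and the virtual value. Throughout, $F$ is \emph{regular}, meaning that $\psi$ is nondecreasing. The timing is as follows.

\begin{enumerate}
\item The regulator chooses a bounded, upper semicontinuous policy $\sigma:[0,1]\to\mathbb R$. A consumer who obtains quantity $Q$ receives $\sigma(Q)$ from the regulator.
\item The firm chooses a game that maps messages to lotteries over quantities and to payments. Some message must give quantity zero for free.
\item Consumers best respond, with ties resolved as the firm prefers.
\end{enumerate}

Any such play gives each type a lottery $Q_\theta$ and an expected payment $t(\theta)$. Let $q(\theta)$ be the mean of $Q_\theta$ and let $s(\theta)$ be the mean of $\sigma(Q_\theta)$. The consumer's \emph{information rent} is
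\[
I(\theta)=\theta q(\theta)-t(\theta)+s(\theta).
\]
No type prefers the lottery and payment of another type, and $I(\theta)\ge\sigma(0)$ for all $\theta$. We call a measurable assignment with these two properties a \emph{mechanism}. Conversely, the firm can obtain any mechanism by offering it as a menu. A mechanism is \emph{optimal} given $\sigma$ if it maximizes $\E_F[t]$.

\begin{definition}
A rent $I$ is \emph{feasible} if it arises from a mechanism that is optimal given some $\sigma$ and that balances the budget: $\E_F[s]=0$.\footnote{As in the definition of feasibility in \citet{gaoluo}, any optimal mechanism counts. Our upper bound holds for all of them, and hence under any rule for breaking the firm's ties. An excise tax leaves the firm indifferent between thresholds only if $\psi$ has a flat piece.}
\end{definition}

\begin{definition}\label{d:fair}
A rent $I$ is \emph{more efficient} than $I'$ if $\E_F[I]\ge\E_F[I']$. It is \emph{more fair} than $I'$ if its distribution second order stochastically dominates that of $I'$, that is,
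\begin{equation}\label{e:sosd}
\E_F[(z-I)_+]\le \E_F[(z-I')_+]\quad\text{for all } z\in\mathbb R.
\end{equation}
A feasible rent is \emph{$F$-unimprovable} if no feasible rent is both more fair and more efficient, with one of the comparisons strict.
\end{definition}

The two sides of \eqref{e:sosd} are the integrals up to $z$ of the distribution functions of $I$ and $I'$. Let $\mathcal L$ be the set of bounded, nonincreasing, left-continuous welfare weights $\lambda:[0,1]\to\mathbb R_+$.

We use the following result; see \citet[Lemma 2]{myerson} or \citet[Chapter 2]{borgers}.

\begin{myerson}
Let $q:[0,1]\to[0,1]$, $p:[0,1]\to\mathbb R$, and $u(\theta)=\theta q(\theta)-p(\theta)$. Then $u(\theta)\ge\theta q(\theta')-p(\theta')$ for all $\theta,\theta'$ if and only if $q$ is nondecreasing and $u(\theta)=u(0)+\int_0^\theta q(y)\,dy$ for all $\theta$.
\end{myerson}

\section{The Fairness-Efficiency Frontier}

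We first express the firm's profit in terms of a random posted price (Lemma \ref{l:profit}). We then bound all feasible rents by thinning (Proposition \ref{p:bound}), and deduce the two theorems.

\subsection{Firm Profit}

Let $P=D^{-1}$ be inverse demand and let $R(x)=xP(x)$ be the revenue from selling to a mass $x$ of consumers. Then $R$ is continuously differentiable on $[0,1]$, and $R'(x)=\psi(P(x))$. By regularity, $R$ is concave.

Apply Myerson's Lemma with $p=t-s$. In every mechanism, $q$ is nondecreasing, and $I$ is continuous and nondecreasing. Conversely, any measurable assignment of lotteries with nondecreasing $q$ can be priced so that it is a mechanism with $I(0)=\sigma(0)$.

A nondecreasing $q$ agrees, outside a countable set, with the distribution function of a random variable $K\in[0,1]$; any leftover mass is placed at $1$. We call $K$ the \emph{random threshold} and $X=D(K)$ the \emph{random sales} of the mechanism. An expectation without a subscript is taken over $K$.

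\begin{lemma}\label{l:profit}
In every mechanism, $\E_F[q]=\E[X]$ and
\begin{align}
I(\theta)&=I(0)+\E[(\theta-K)_+],\label{e:rent}\\
\E_F[t]&=\E[R(X)]+\E_F[s]-I(0).\label{e:profit}
\end{align}
\end{lemma}

\begin{proof}
Integrating $q(\theta)=\Pr(K\le\theta)$ against $F$ gives the first claim, and integrating it against Lebesgue measure gives \eqref{e:rent}. Hence, almost everywhere,
\[
t(\theta)-s(\theta)+I(0)=\theta q(\theta)-\E[(\theta-K)_+]=\E[K\mathbf 1\{K\le\theta\}].
\]
The $F$-average of the right side is $\E[KD(K)]=\E[R(X)]$.
\end{proof}

For a threshold $k\in[0,1]$, define
\[
A(k)=\psi(k)D(k),\qquad I_k(\theta)=A(k)+(\theta-k)_+.
\]
These are the revenue from a per-unit tax $\psi(k)$ and the rent that results when this revenue is rebated, as we now verify.

\begin{observation}\label{o:excise}
Each $I_k$ is feasible. It is induced by the excise tax $\sigma(Q)=A(k)-\psi(k)Q$ and the threshold mechanism $q=\mathbf 1_{[k,1]}$.
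\end{observation}

\begin{proof}
Under this policy, every mechanism has $\E_F[s]=A(k)-\psi(k)\E[X]$ and $I(0)\ge A(k)$. By \eqref{e:profit}, profit is at most $\E[R(X)-\psi(k)X]$. Since $R$ is concave and $R'(D(k))=\psi(k)$, this is at most $(k-\psi(k))D(k)$. Posting the pre-tax price $k-\psi(k)$ attains the bound, sells to the types $\theta\ge k$, balances the budget, and leaves the rent $I_k$.
\end{proof}

\subsection{Thinning the Market}

How much can a nonlinear tax deliver to consumers? No more than a lottery over excise taxes can, and this is true type by type.

\begin{proposition}\label{p:bound}
Let $I$ be feasible, and let $K$ be the random threshold of a mechanism that induces it. Then
\[
I(\theta)\le\E[I_K(\theta)]\quad\text{for every }\theta\in[0,1].
\]
\end{proposition}

\begin{proof}
Label each consumer by the rank $x=D(\theta)$, which is uniform on $[0,1]$. Outside a countable set, rank $x$ receives expected quantity $\Pr(X\ge x)$. By \eqref{e:profit} and budget balance, the firm earns $\E[R(X)]-I(0)$.

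Fix $a\in(0,1)$ and consider the following deviation. Each rank $x\le a$ receives the lottery originally given to rank $x/a$, and each rank $x>a$ receives quantity zero. Expected quantity is still nondecreasing in type, so the firm can price this assignment to leave the lowest type with $\sigma(0)$. Outside a countable set, rank $x$ now receives expected quantity $\Pr(aX\ge x)$, so the new random sales are $aX$. A mass $a$ of consumers holds the original mix of lotteries and the rest hold nothing, so the regulator now pays out
\[
a\E_F[s]+(1-a)\sigma(0)=(1-a)\sigma(0).
\]
By \eqref{e:profit}, the deviation earns $\E[R(aX)]-a\sigma(0)$. The original mechanism is optimal and $\sigma(0)\le I(0)$, so
\[
\E[R(X)]-I(0)\ \ge\ \E[R(aX)]-aI(0).
\]
Rearrange and let $a\uparrow1$. Since $R'$ is bounded, dominated convergence gives
\[
I(0)\ \le\ \lim_{a\uparrow 1}\E\left[\frac{R(X)-R(aX)}{1-a}\right]=\E[XR'(X)]=\E[A(K)].
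\]
Adding $\E[(\theta-K)_+]$ to both sides and using \eqref{e:rent} completes the proof.
\end{proof}

The deviation need not balance the budget, since the firm takes $\sigma$ as given. It is also deterministic whenever the original mechanism is, so the proof applies equally if the firm cannot offer lotteries.

\subsection{Thresholds Suffice}

\begin{theorem}[\citealp{gaoluo}, Theorem 1]\label{t:one}
For every $\lambda\in\mathcal L$,
\[
\max_{I\text{ feasible}}\E_F[\lambda I]=\max_{k\in[0,1]}\E_F[\lambda I_k].
\]
\end{theorem}

\begin{proof}
The function $V(k)=\E_F[\lambda I_k]$ is continuous, so it has a maximum on $[0,1]$. If $I$ is feasible, then Proposition \ref{p:bound} and $\lambda\ge0$ give $\E_F[\lambda I]\le\E[V(K)]\le\max_kV(k)$. By Observation \ref{o:excise}, a feasible rent attains this bound.
\end{proof}

\subsection{Which Thresholds?}

Raising the threshold slightly changes the rebate at the rate $W=A'=D\psi'-f\psi$. It also raises the price paid by a mass $D$ of buyers. The relevant quantity is therefore the rebate gained per dollar that buyers lose, $w=W/D$. Since $\psi'=2+Hf'/f$, we have, for $k<1$,
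\begin{equation}\label{e:w}
w(k)=\psi'(k)-\frac{\psi(k)}{H(k)}=3+H(k)\frac{f'(k)}{f(k)}-\frac{k}{H(k)}.
\end{equation}

\begin{definition}
$F$ is \emph{strongly regular} if its density is both log-concave and nondecreasing.
\end{definition}

\begin{proposition}\label{p:w}
If $F$ is strongly regular, then $w$ is continuous and strictly decreasing on $[0,1)$, with $w(0)>1$ and $w(k)\to-\infty$ as $k\uparrow1$.
\end{proposition}

There are thus unique points $0<k_1<k_2<1$ with $w(k_1)=1$ and $w(k_2)=0$. Because $W(1)=-f(1)<0$, these are the only solutions in $[0,1]$ of $W(k_1)=1-F(k_1)$ and $W(k_2)=0$. Among thresholds, $k_1$ maximizes consumer surplus and $k_2$ maximizes tax revenue.

\begin{theorem}[\citealp{gaoluo}, Theorem 2]\label{t:two}
Let $F$ be strongly regular. For every $\lambda\in\mathcal L$,
\[
\max_{I\text{ feasible}}\E_F[\lambda I]=\max_{k\in[k_1,k_2]}\E_F[\lambda I_k].
\]
Moreover, $I_k$ is $F$-unimprovable if and only if $k\in[k_1,k_2]$.
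\end{theorem}

The intuition is as follows. The regulator raises the threshold when $w$ exceeds the ratio of the average welfare weight of buyers to that of all consumers. With nonincreasing weights, this ratio lies between $0$ and $1$, which confines the optimum to $[k_1,k_2]$. Conversely, each $k$ in this interval is the unique best threshold for a regulator who puts weight $w(k)$ on the mean rent and the remaining weight on the lowest rent. A fairer outcome can lower neither, so Proposition \ref{p:bound} leaves no room for improvement.

\section{Supra-Pricing Under Log-Concavity}

Strong regularity enters the proof of Theorem \ref{t:two} only through Proposition \ref{p:w}. It rules out familiar cases such as the truncated exponential, and normal densities truncated to an interval around their mode. In fact the density need not be monotone.

\begin{proposition}\label{p:logconcave}
If $f$ is log-concave, then the conclusions of Proposition \ref{p:w} and Theorem \ref{t:two} hold. Moreover, $\psi(k)>0$ for every $k\in[k_1,k_2]$.
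\end{proposition}

An untaxed monopolist uses the threshold at which $\psi=0$. The last claim therefore says that every frontier threshold is implemented by a strictly positive tax and serves fewer consumers than the untaxed monopolist does. This extends the supra-pricing property of \citet[Proposition 4]{gaoluo} to all log-concave densities.

\section{An Example}

Let $F$ be uniform, so that $A(k)=(2k-1)(1-k)$ and $w(k)=3-k/(1-k)$. Solving $w=1$ and $w=0$ recovers the interval $[\frac23,\frac34]$ found by \citeauthor{gaoluo}.

To see the bound at work, consider the progressive tax $\sigma(Q)=C-Q^2/2$. The firm maximizes $\psi(\theta)Q-Q^2/2$ for each type and supplies $q(\theta)=(2\theta-1)_+$. Its random threshold is uniform on $[\frac12,1]$. The tax collects
\[
\int_{1/2}^1\frac{(2\theta-1)^2}{2}\,d\theta=\frac1{12}=2\int_{1/2}^1A(k)\,dk=\E[A(K)],
\]
so Proposition \ref{p:bound} holds with equality. Each consumer fares exactly as under an excise rate drawn uniformly from $[0,1]$. For any welfare weights, the regulator does at least as well by choosing the best of these rates.

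\section{Conclusion}

The shape of a quantity tax drops out of the firm's decision about the scale of its market. This one fact bounds every feasible rent by an average of excise-tax rents, and the theorems of \citet{gaoluo} follow. Log-concavity of the density is enough for both.

Theorem \ref{t:two}, like the original, determines which thresholds lie on the frontier. It does not assert that every frontier rent comes from a threshold. By Proposition \ref{p:bound}, a study of any others can begin from mixtures of the rents $I_k$.

\newpage
\appendix
\section*{APPENDIX}
\section{Omitted Proofs}

\subsubsection*{PROOF OF PROPOSITION \ref{p:w}}

\begin{proof}
Use the last expression in \eqref{e:w}, which is continuous on $[0,1)$. Because $f$ is nondecreasing, $H=D/f$ is positive and decreasing there. By strong regularity, $f'/f$ is nonnegative and nonincreasing. So $Hf'/f$ is nonincreasing and $k/H(k)$ is strictly increasing, which makes $w$ strictly decreasing. Finally, $w(0)\ge3$, and $w(k)\to-\infty$ as $k\uparrow1$ because $H(k)\to0$.
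\end{proof}

\subsubsection*{PROOF OF THEOREM \ref{t:two}}

\begin{proof}
\emph{The maximum is attained in $[k_1,k_2]$.} Fix $\lambda\in\mathcal L$. The function
\[
V(k)=\E_F[\lambda I_k]=\E_F[\lambda]A(k)+\int_k^1(\theta-k)\lambda(\theta)\,dF(\theta)
\]
is continuously differentiable, and for $k<1$,
\begin{equation}\label{e:V}
V'(k)=D(k)\Big(\E_F[\lambda]\,w(k)-\E_F[\lambda\mid\theta\ge k]\Big).
\end{equation}
Since $\lambda$ is nonnegative and nonincreasing, $0\le\E_F[\lambda\mid\theta\ge k]\le\E_F[\lambda]$. Hence $V$ is nondecreasing on $[0,k_1]$, where $w\ge1$, and nonincreasing on $[k_2,1]$, where $w\le0$. Theorem \ref{t:one} now gives the stated equality.

\medskip
\emph{Thresholds in $[k_1,k_2]$ are unimprovable.} Fix such a $k$, let $\beta=w(k)\in[0,1]$, and define
\[
J(I)=(1-\beta)I(0)+\beta\,\E_F[I].
\]
Then $J(I_y)=A(y)+\beta\int_y^1D(\theta)\,d\theta$ has derivative $D(y)\big(w(y)-w(k)\big)$ for $y<1$. Since $w$ is strictly decreasing, $y=k$ is its unique maximizer on $[0,1]$.

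Let $I$ be feasible and more fair than $I_k$. Taking $z$ large in \eqref{e:sosd} gives $\E_F[I]\ge\E_F[I_k]$. Taking $z=I_k(0)=\min I_k$ gives $I\ge I_k(0)$ almost everywhere, so $I(0)\ge I_k(0)$ by continuity. These two facts and Proposition \ref{p:bound} yield
\[
J(I_k)\le J(I)\le\E[J(I_K)].
\]
Uniqueness of the maximizer forces $K=k$ almost surely, so Proposition \ref{p:bound} reads $I\le I_k$. As $\E_F[I]\ge\E_F[I_k]$ and both rents are continuous, $I=I_k$.

\medskip
\emph{All other thresholds are improvable.} Let $k\notin[k_1,k_2]$, and let $k^*$ be the nearer endpoint of the interval. By the first step, $\E_F[\lambda I_{k^*}]\ge\E_F[\lambda I_k]$ for all $\lambda\in\mathcal L$. The inequality is strict for $\lambda\equiv1$, since \eqref{e:V} is then $D(w-1)$. For any $z$, the weight $\lambda=\mathbf 1\{I_{k^*}\le z\}$ belongs to $\mathcal L$, and so
\[
\E_F[(z-I_{k^*})_+]=\E_F[\lambda(z-I_{k^*})]\le\E_F[\lambda(z-I_k)]\le\E_F[(z-I_k)_+].
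\]
Thus $I_{k^*}$ is more fair than $I_k$ and strictly more efficient.
\end{proof}

\subsubsection*{PROOF OF PROPOSITION \ref{p:logconcave}}

\begin{proof}
Let $g=f'/f$, so that $g'\le0$, and let $h=Hg$, so that $H'=-(1+h)$. We first recall why $H$ is decreasing, a standard consequence of log-concavity \citep{bb}. For $k<1$,
\[
f(1)-f(k)=\int_k^1g(\theta)f(\theta)\,d\theta\le g(k)D(k).
\]
Dividing by $f(k)$ gives $1+h(k)\ge f(1)/f(k)>0$. Hence $H'<0$ and $\psi'>1$. By the first expression in \eqref{e:w}, $w>1$ wherever $\psi\le0$. In particular, $w(0)>1$.

Differentiating the second expression in \eqref{e:w} and multiplying by $H$ gives
\[
Hw'=-(1+h+h^2)+H^2g'+\frac{kH'}{H}.
\]
The first term is negative for every real $h$, and the other two are nonpositive. So $w$ is strictly decreasing. It is continuous and tends to $-\infty$ as before. This is the conclusion of Proposition \ref{p:w}, so the proof of Theorem \ref{t:two} applies unchanged. Finally, $w\le1$ on $[k_1,k_2]$, and therefore $\psi>0$ there.
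\end{proof}

\end{document}
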